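\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\HV}{{\mathcal H}_{\beta}}
\newcommand{\HL}{{\mathcal H}^{L}_{\beta}}
\newcommand{\HU}{{\mathcal H}^{U}_{\beta}}
\newcommand{\Ham}{\mathscr H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\hp}{\widehat p}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of homogenization for nonconvex viscous HJ equations]
{A short proof of stochastic homogenization for a class of nonconvex viscous HJ equations on the line}
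\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davini and Kosygina proved that one-dimensional viscous Hamilton--Jacobi equations with Hamiltonian $G(p)+\beta V(x,\omega)$ homogenize when $G$ consists of finitely many convex wells of equal depth and the medium has scaled hills and valleys. They allowed the diffusion to vanish, and they computed the effective Hamiltonian. We give a short proof of these results with no additional hypothesis. On each monotone branch of $G$ we solve the corrector equation with a truncated right-hand side, by a contraction along the flow generated by the diffusion coefficient. The resulting one-parameter family reaches every slope of the branch, including those where the effective Hamiltonian is flat. Neither convex homogenization theory nor an existence theorem for correctors is assumed.
\end{abstract}

\maketitle

\section{Introduction}

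This note concerns the limit $\eps\to0^+$ in the Hamilton--Jacobi (HJ) equation
\begin{equation}\label{eq:eps}
\partial_t u^\eps=\eps\, a\Big(\frac x\eps,\omega\Big)\partial^2_{xx}u^\eps+G(\partial_xu^\eps)+\beta V\Big(\frac x\eps,\omega\Big),\qquad t>0,\ x\in\R.
\end{equation}
Here $\beta\ge0$, the processes $a$ and $V$ are stationary and ergodic with values in $[0,1]$, and $G$ is superlinear. Solutions are meant in the viscosity sense. The equation \emph{homogenizes}, with \emph{effective Hamiltonian} $\HV(G)\in C(\R)$, if the following holds for almost every $\omega$: for all uniformly continuous initial data, $u^\eps$ converges locally uniformly in $[0,+\infty)\times\R$ to the solution of
\[
\partial_t\overline u=\HV(G)(\partial_x\overline u)
\]
with the same data.

Davini and Kosygina \cite{DK22} proved homogenization, with a formula for $\HV(G)$, when $G$ is the minimum of finitely many convex functions whose minimal values agree and $(a,V)$ satisfies a scaled hill and valley condition. Our purpose is to give a simpler proof of their result.

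\subsection{Literature review}
For convex Hamiltonians, viscous HJ equations homogenize in all dimensions \cite{LS05,KRV,AT14}. Without convexity this can fail in dimension two \cite{Zil,FFZ}. On the line, the inviscid problem was settled in \cite{ATY,Gao}. Hills and valleys were introduced by Yilmaz and Zeitouni \cite{YZ19} for a discrete model, and were used in \cite{KYZ20} to treat \eqref{eq:eps} with $a\equiv1/2$ and $G(p)=p^2/2-c|p|$.

The proof in \cite{DK22} starts from convex homogenization. It takes correctors for the convex pieces from a theorem of Cardaliaguet and Souganidis \cite{CS17}, and confines their derivatives by comparison principles on half-lines. The weak potential case then requires varying $\beta$, and three or more wells require a convexification argument.

The later works closest to ours are \cite{Y21} and \cite{D24}, both on a single quasiconvex well. Yilmaz \cite{Y21} saw that, for $a>0$, correctors can be found by solving a first-order ODE on each monotone branch of $G$. Davini \cite{D24} extended this to $a\ge0$. His argument passes through regularity of viscosity solutions on $\{a>0\}$, a separate analysis on $\{a=0\}$, uniqueness of correctors and a proof of their measurability. For $a>0$, arbitrary superlinear $G$ were treated in \cite{DKY} by gluing and induction on the number of local extrema.

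The existence of an effective Hamiltonian on the line is now known without hills or valleys. See \cite{D23,KY} for $a>0$ and \cite{D24b} for degenerate quasiconvex equations. Jin \cite{Jin} has obtained the general degenerate case from \cite{D23,KY} and a stability estimate in $\sqrt a$. These general theorems rest on much longer arguments and do not supply the formulas of \cite{DK22}.

\subsection{Discussion of the proof}
Suppose that $G$ increases from $0$ to $M$ on $[c,b]$. The corrector equation for the slope $f$ is $af'+G(f)=\lambda-\beta V$. It keeps $f$ in $[c,b]$ when $\beta\le\lambda\le M$. This range may be empty, and in general the corresponding means $\EE f$ do not fill $[c,b]$. Our first simplification is to consider instead
\begin{equation}\label{eq:idea}
af'+G(f)=\big((\lambda-\beta V)\vee0\big)\wedge M,\qquad 0\le\lambda\le M+\beta .
\end{equation}
The two extreme values of $\lambda$ give $f\equiv c$ and $f\equiv b$, so by continuity every mean in $[c,b]$ is attained. After truncation, $af'+G(f)+\beta V$ is only known to lie between $\lambda\wedge M$ and $\lambda\vee\beta$. But hills bound the effective Hamiltonian below by $\beta$, and between two wells separated by a peak of height $M$, valleys bound it above by $\beta\vee M$. These four bounds leave only the value $\beta\vee(\lambda\wedge M)$. The same argument thus covers flat and non-flat parts, weak and strong potentials, any number of wells, and the convex case itself.

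The second simplification is to read $af'$ as a derivative along the flow of the Lipschitz vector field $a$. Once a small linear term is added to $G$, equation \eqref{eq:idea} becomes a fixed point problem for a contraction on a space of stationary processes. Banach's theorem gives existence, stationarity, measurability, the bounds $c\le f\le b$ and continuity in $\lambda$ together. Zeros of $a$ are rest points of the flow and need no approximation argument.

We have not found these two devices in earlier work on this problem, although the resolvent formula behind the second is classical. The other ingredients are borrowed. The use of the ODE on a monotone branch is from \cite{Y21}, and the small linear term is from \cite{D24}. Lemma~\ref{lem:test} is a form of the comparison argument in \cite[Lemma 5.6]{DK22} and \cite[Section 3]{DKY}. The hill and valley bounds are \cite[Propositions 4.1 and 4.2]{DK22} and go back to \cite{YZ19,KYZ20}. We prove all of these below. Besides textbook theorems, we quote only well-posedness, the parabolic comparison principle and the reduction to linear initial data. These three facts hold in every dimension without convexity, and \cite{DK22} uses them too.

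\subsection{Outline of the paper}
Section~\ref{sec:main} states the theorems. Section~\ref{sec:prelim} contains the comparison lemma, Section~\ref{sec:bounds} the hill and valley bounds, and Section~\ref{sec:corr} the fixed point construction. The theorems are deduced in Sections~\ref{sec:two} and~\ref{sec:many}. Appendix~\ref{app} states the three quoted facts.

\section{Main results}\label{sec:main}

Let $(\tau_x)_{x\in\R}$ be a jointly measurable, measure-preserving and ergodic action of $\R$ on a probability space $(\Omega,\mathcal F,\PP)$. A function $f$ on $\R\times\Omega$ is \emph{stationary} if it is jointly measurable and $f(x+z,\omega)=f(x,\tau_z\omega)$ for all $x,z,\omega$. Throughout, $\beta\ge0$ and $a,V:\R\times\Omega\to[0,1]$ are stationary and satisfy the following conditions for some $\kappa>0$.
\begin{itemize}
\item[(A)] For every $\omega$, the function $\sqrt{a(\cdot,\omega)}$ is $\kappa$-Lipschitz.
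\item[(V1)] For every $\omega$, the function $V(\cdot,\omega)$ is $\kappa$-Lipschitz.
\item[(V2)] Given $h\in(0,1)$ and $y>0$, almost every $\omega$ admits $\ell_1<\ell_2$ and $\delta\in(0,1)$ with
\[
\int_{\ell_1}^{\ell_2}\frac{dx}{a(x,\omega)\vee\delta}=2y
\]
and $V(\cdot,\omega)\ge h$ on $[\ell_1,\ell_2]$ (a \emph{hill}). The same holds with $V(\cdot,\omega)\le h$ in place of $V(\cdot,\omega)\ge h$ (a \emph{valley}).
\end{itemize}
Fix $\alpha_0,\alpha_1>0$ and $\gamma>1$. Let $\Ham$ be the class of functions $G:\R\to[0,+\infty)$ such that, for all $p,q\in\R$,
\begin{itemize}
\item[(G1)] $\alpha_0|p|^\gamma-1/\alpha_0\le G(p)\le\alpha_1(|p|^\gamma+1)$;
\item[(G2)] $|G(p)-G(q)|\le\alpha_1(|p|+|q|+1)^{\gamma-1}|p-q|$.
\end{itemize}
This class is closed under finite minima. The hypothesis on the wells is:
\begin{itemize}
\item[(W)] The functions $G_0,\dots,G_n\in\Ham$ are convex, and there are points
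\[
c_0\le\hp_1\le c_1\le\dots\le\hp_n\le c_n
\]
with $G_i(c_i)=0$ for $0\le i\le n$. For $1\le i\le n$, we have $G_{i-1}\le G_i$ on $(-\infty,\hp_i]$ and $G_{i-1}\ge G_i$ on $[\hp_i,+\infty)$.
\end{itemize}
The next two statements are Theorems 2.1 and 2.3 of \cite{DK22}.

\begin{theorem}\label{thm:two}
Assume {\rm(W)} with $n=1$, and write $G^-,G^+,c_-,c_+,\hp$ for $G_0,G_1,c_0,c_1,\hp_1$. Then \eqref{eq:eps} homogenizes for $G^-$, for $G^+$ and for $G:=G^-\wedge G^+$, and
\begin{equation}\label{eq:two}
\HV(G)(\theta)=
\begin{cases}
\HV(G^-)(\theta)&\text{if }\theta<\theta_-,\\
\beta\vee G(\hp)&\text{if }\theta_-\le\theta\le\theta_+,\\
\HV(G^+)(\theta)&\text{if }\theta>\theta_+,
\end{cases}
\end{equation}
where $\theta_\pm$ are as follows.
\begin{enumerate}[(a)]
\item (Strong potential.) If $\beta\ge G(\hp)$, then $\theta_\pm=c_\pm$.
\item (Weak potential.) If $\beta<G(\hp)$, then $\theta_-$ is the only point of $[c_-,\hp]$ where $\HV(G^-)=G(\hp)$, and $\theta_+$ is the only point of $[\hp,c_+]$ where $\HV(G^+)=G(\hp)$.
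\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:many}
Assume {\rm(W)} with $n\ge2$. Then \eqref{eq:eps} homogenizes for $G:=G_0\wedge\dots\wedge G_n$, and
\[
\HV(G)(\theta)=\min_{1\le i\le n}\HV(G_{i-1}\wedge G_i)(\theta)\qquad\text{for all }\theta\in\R.
\]
The minimum is attained at the index $i$ if $\theta\in[c_{i-1},c_i]$, at $i=1$ if $\theta\le c_0$, and at $i=n$ if $\theta\ge c_n$.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

For $G\in\Ham$ and $\theta\in\R$, let $u_\theta$ be the Lipschitz solution of
\begin{equation}\label{eq:hj}
\partial_tu=a(x,\omega)\,\partial^2_{xx}u+G(\partial_xu)+\beta V(x,\omega),\qquad t>0,\ x\in\R,
\end{equation}
with $u_\theta(0,x,\omega)=\theta x$ (Theorem~\ref{thm:wp}). Define the functions of $\omega$
\[
\HL(G)(\theta):=\liminf_{t\to+\infty}\frac{u_\theta(t,0,\omega)}t,\qquad
\HU(G)(\theta):=\limsup_{t\to+\infty}\frac{u_\theta(t,0,\omega)}t .
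\]
If both are almost surely equal to the same constant, we denote it by $\HV(G)(\theta)$ and say that $\HV(G)(\theta)$ \emph{exists}. By Theorem~\ref{thm:linear}, existence for every $\theta$ implies homogenization with effective Hamiltonian $\HV(G)$.

Fix $\omega$. Call $f:\R\to\R$ \emph{admissible} if it is bounded, continuous, and $C^1$ on the open set $\{a>0\}$. For such $f$ we put $af':=0$ on $\{a=0\}$ and define
\[
\cA_Gf:=af'+G(f)+\beta V,\qquad m_\pm(f):=\lim_{x\to\pm\infty}\frac1x\int_0^xf .
\]

\begin{lemma}\label{lem:test}
Let $G\in\Ham$ and $\theta,\lambda\in\R$. Fix $\omega$, and let $f$ be an admissible function for which the limits $m_\pm(f)$ exist.
\begin{enumerate}[(i)]
\item If $\cA_Gf\ge\lambda$ on $\R$ and $m_+(f)\le\theta\le m_-(f)$, then $\HL(G)(\theta)\ge\lambda$.
\item If $\cA_Gf\le\lambda$ on $\R$ and $m_-(f)\le\theta\le m_+(f)$, then $\HU(G)(\theta)\le\lambda$.
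\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $\eta\in(0,1)$ let $f_\eta(x):=f(x)-\eta\tanh x$. As $f$ is bounded and $G$ is locally Lipschitz, $\cA_Gf_\eta\ge\lambda-C\eta$ with $C$ independent of $\eta$. Since $m_+(f_\eta)<\theta<m_-(f_\eta)$, there is a constant $C_\eta$ such that the Lipschitz $C^1$ function
\[
v(t,x):=(\lambda-C\eta)t+\int_0^xf_\eta-C_\eta
\]
satisfies $v(0,x)\le\theta x$ for all $x$.

Let a $C^2$ function $\varphi$ touch $v$ from above at some point. There the first derivatives of $\varphi$ and $v$ agree, and $a\,\partial^2_{xx}\varphi\ge af_\eta'$. Indeed, if $a>0$ at that point then $v$ is $C^2$ near it, and otherwise both sides vanish. Thus $v$ is a subsolution of \eqref{eq:hj}. Proposition~\ref{prop:comp} gives $u_\theta\ge v$, so $\HL(G)(\theta)\ge\lambda-C\eta$. Let $\eta\to0$.

(ii) Use $f+\eta\tanh$ and reverse the inequalities.
\end{proof}

Taking $f\equiv\theta$ gives
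\begin{equation}\label{eq:trivial}
G(\theta)\le\HL(G)(\theta)\le\HU(G)(\theta)\le G(\theta)+\beta .
\end{equation}

\section{Upper and lower bounds}\label{sec:bounds}

Condition (V2) enters only through the next proposition.

\begin{prop}\label{prop:hv}
Let $G\in\Ham$ and $\theta\in\R$.
\begin{enumerate}[(i)]
\item Almost surely, $\HL(G)(\theta)\ge\beta$.
\item If $c\le\theta\le c'$ and $G(c)=G(c')=0$, then $\HU(G)(\theta)\le\beta\vee\max_{[c,c']}G$ almost surely.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $\psi\in C^1(\R)$ with $\psi=0$ on $(-\infty,0]$, $\psi=1$ on $[1,+\infty)$ and $0\le\psi'\le2$. Let $k\ge2$ be an integer. Given $\ell_1,\ell_2,\delta$ as in (V2) with $y=k$, set
\[
\chi(x):=\psi\left(\frac1{2k}\int_{\ell_1}^x\frac{dz}{a(z,\omega)\vee\delta}\right).
\]
This $C^1$ function rises from $0$ to $1$ across $[\ell_1,\ell_2]$, is constant on either side, and satisfies $0\le a\chi'\le1/k$.

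(i) Use a hill with $h=1-1/k$. Choose $r\ge|\theta|$ with $G(\pm r)\ge\beta$ and let $f:=r-2r\chi$, so that $m_\pm(f)=\mp r$. Outside the hill, $\cA_Gf\ge G(f)\ge\beta$. On the hill, $\cA_Gf\ge\beta-(\beta+2r)/k$. Apply Lemma~\ref{lem:test}(i) and let $k\to\infty$.

(ii) Use a valley with $h=1/k$. Let $f:=c+(c'-c)\chi$, so that $m_-(f)=c$ and $m_+(f)=c'$. Outside the valley, $\cA_Gf=\beta V\le\beta$. In the valley, $\cA_Gf\le\max_{[c,c']}G+(\beta+c'-c)/k$. Apply Lemma~\ref{lem:test}(ii) and let $k\to\infty$.
\end{proof}

\section{Existence of truncated correctors}\label{sec:corr}

\subsection{A contraction}
For a compact interval $I$, let $\cS(I)$ be the set of stationary functions $\R\times\Omega\to I$ that are continuous in $x$ for every $\omega$. It is complete for the supremum norm $\|\cdot\|$ on $\R\times\Omega$. We call $f\in\cS(I)$ admissible if $f(\cdot,\omega)$ is admissible for every $\omega$.

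\begin{lemma}\label{lem:ode}
Let $I=[c,b]$ and $0<\eta\le N$. Suppose that $g:I\to\R$ satisfies
\[
\eta(q-p)\le g(q)-g(p)\le N(q-p)\qquad\text{for }c\le p\le q\le b.
\]
Then there is a Lipschitz map $W\mapsto f_W$ from $\cS(g(I))$ to $\cS(I)$ such that $f_W$ is admissible and
\begin{equation}\label{eq:ode}
af_W'+g(f_W)=W\qquad\text{on }\R\times\Omega .
\end{equation}
If $W\equiv g(p)$ for some $p\in I$, then $f_W\equiv p$.
\end{lemma}

\begin{proof}
By (A), $a(\cdot,\omega)$ is $2\kappa$-Lipschitz. Hence the ODE
\[
\partial_sX_s=-a(X_s,\omega),\qquad X_0=x,
\]
defines a flow $X_s(x,\omega)$, $s\in\R$. It is continuous in $(s,x)$, and jointly measurable as a limit of Picard iterates. By uniqueness, $X_s(x+z,\omega)=z+X_s(x,\tau_z\omega)$. Therefore the average
\[
\cR w(x,\omega):=\int_0^{\infty}Ne^{-Ns}\,w\big(X_s(x,\omega),\omega\big)\,ds
\]
defines a $1$-Lipschitz map $\cR:\cS(I)\to\cS(I)$ that fixes constants. We claim that $\cR w$ is admissible and
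\begin{equation}\label{eq:res}
a\,(\cR w)'=N(w-\cR w).
\end{equation}
Fix $\omega$ and $x$. If $a(x)=0$, then $X_s(x)=x$ for all $s$, and both sides vanish at $x$. If $a(x)>0$, then $r\mapsto X_r(x)$ is a $C^1$ diffeomorphism near $r=0$, and
\[
\cR w(X_r(x))=e^{Nr}\int_r^\infty Ne^{-Ns}\,w(X_s(x))\,ds .
\]
So $\cR w$ is $C^1$ near $x$, and differentiating at $r=0$ gives \eqref{eq:res}.

The function $\phi(p):=p-g(p)/N$ is nondecreasing and $(1-\eta/N)$-Lipschitz on $I$. For $f\in\cS(I)$ and $W\in\cS(g(I))$ we thus have
\[
c=\phi(c)+g(c)/N\le\phi(f)+W/N\le\phi(b)+g(b)/N=b .
\]
It follows that $f\mapsto\cR\big(\phi(f)+W/N\big)$ is a contraction of $\cS(I)$. Let $f_W$ be its fixed point. Then \eqref{eq:res} with $w=\phi(f_W)+W/N$ is \eqref{eq:ode}. If $W\equiv g(p)$, the constant $p$ is the fixed point. Finally,
\[
\|f_{W_1}-f_{W_2}\|\le(1-\eta/N)\|f_{W_1}-f_{W_2}\|+\|W_1-W_2\|/N,
\]
so $\|f_{W_1}-f_{W_2}\|\le\|W_1-W_2\|/\eta$.
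\end{proof}

\subsection{Monotone branches}
A \emph{branch} of $G\in\Ham$ is a compact interval $I$, possibly a point, on which $G$ is monotone and has minimum $0$. Its \emph{height} is $\max_IG$, and $|I|$ denotes its length.

\begin{prop}\label{prop:corr}
Let $I$ be a branch of $G\in\Ham$ of height $M$. For all $\theta\in I$ and $\eta>0$ there are $\lambda\in\R$ and an admissible $f\in\cS(I)$ such that $\EE f(0,\cdot)=\theta$ and
\[
(\lambda\wedge M)-\eta|I|\ \le\ \cA_Gf\ \le\ \lambda\vee\beta\qquad\text{on }\R\times\Omega .
\]
\end{prop}

\begin{proof}
Suppose first that $G$ is nondecreasing on $I=[c,b]$. Lemma~\ref{lem:ode} applies to $g(p):=G(p)+\eta(p-c)$, and $g(c)=0$, $g(b)\ge M$. Put
\[
W_\lambda:=\big((\lambda-\beta V)\vee0\big)\wedge g(b)\ \in\ \cS(g(I)).
\]
By that lemma, $\lambda\mapsto\EE f_{W_\lambda}(0,\cdot)$ is continuous, equals $c$ at $\lambda=0$, and equals $b$ at $\lambda=g(b)+\beta$. Choose $\lambda$ where it equals $\theta$, and let $f:=f_{W_\lambda}$. Then
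\[
\cA_Gf=W_\lambda+\beta V-\eta(f-c).
\]
The conclusion follows from $0\le f-c\le|I|$ and
\[
\lambda\wedge M\ \le\ (\lambda\vee\beta V)\wedge(g(b)+\beta V)\ =\ W_\lambda+\beta V\ \le\ \lambda\vee\beta .
\]

If $G$ is nonincreasing on $I$, apply this to $G(-p)$, $-I$ and $-\theta$, with the coefficients $a(-x,\omega)$, $V(-x,\omega)$ and the action $(\tau_{-x})$. Then replace the resulting $f$ by $-f(-x,\omega)$.
\end{proof}

\begin{cor}\label{cor:key}
Let $I$ be a branch of $G\in\Ham$ of height $M$, let $\theta\in I$, and put $\mu:=\beta\vee M$. There is a constant $\Lambda$ such that, for every $K\in\Ham$ that agrees with $G$ on $I$,
\[
\HL(K)(\theta)\wedge\mu=\HU(K)(\theta)\wedge\mu=\Lambda\qquad\text{almost surely.}
\]
\end{cor}

\begin{proof}
Take $\lambda$ and $f$ from Proposition~\ref{prop:corr} with $\eta=1/k$, and set
\[
\Lambda_k:=\beta\vee(\lambda\wedge M)=(\lambda\vee\beta)\wedge\mu\ \in[\beta,\mu].
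\]
Since $f$ takes values in $I$, we have $\cA_Kf=\cA_Gf$. By Birkhoff's theorem, $m_\pm(f)=\theta$ almost surely. The two parts of Lemma~\ref{lem:test}, together with Proposition~\ref{prop:hv}(i), give
\[
\Lambda_k-|I|/k\le\HL(K)(\theta)\wedge\mu\le\HU(K)(\theta)\wedge\mu\le\Lambda_k\qquad\text{almost surely.}
\]
Let $\Lambda$ be a limit point of the sequence $(\Lambda_k)$, which depends neither on $\omega$ nor on $K$.
\end{proof}

\section{Proof of Theorem~\ref{thm:two}}\label{sec:two}

We first recover what is needed about a single convex well.

\begin{prop}\label{prop:convex}
Let $K\in\Ham$ be convex with $K(c)=0$. Then $\HV(K)(\theta)$ exists for every $\theta$. The function $\HV(K)$ is convex, $\HV(K)\ge K\vee\beta$, and $\HV(K)(c)=\beta$.
\end{prop}

\begin{proof}
The function $K$ is coercive, and monotone on each side of $c$. So each $\theta$ lies in a branch $I$ of height $M>K(\theta)+\beta+1$. By \eqref{eq:trivial}, the minimum with $\mu$ in Corollary~\ref{cor:key} has no effect, and hence $\HV(K)(\theta)$ exists. The lower bound and the value at $c$ follow from \eqref{eq:trivial} and Proposition~\ref{prop:hv}(i).

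For convexity, let $\sigma\in(0,1)$, and apply Proposition~\ref{prop:corr} on the same branch with $\eta|I|=\sigma$. Lemma~\ref{lem:test}(i) gives $\lambda\wedge M\le\HV(K)(\theta)+\sigma<M$. Thus $\lambda<M$, and
\[
\cA_Kf\le\lambda\vee\beta\le\HV(K)(\theta)+\sigma .
\]
Take such functions $f_0,f_1$ for two slopes $\theta_0,\theta_1$, and let $s\in[0,1]$. The map $f\mapsto\cA_Kf$ is convex, so Lemma~\ref{lem:test}(ii) applied to $(1-s)f_0+sf_1$ yields
\[
\HV(K)\big((1-s)\theta_0+s\theta_1\big)\le(1-s)\HV(K)(\theta_0)+s\HV(K)(\theta_1)+\sigma .
\]
Let $\sigma\to0$.
\end{proof}

Both theorems will be read off from the following formula.

\begin{prop}\label{prop:formula}
Assume {\rm(W)} with $n\ge1$. Let $G:=G_0\wedge\dots\wedge G_n$ and $\mu_i:=\beta\vee G_i(\hp_i)$ for $1\le i\le n$. Then \eqref{eq:eps} homogenizes for each $G_i$ and for $G$, and
\begin{equation}\label{eq:formula}
\HV(G)=
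\begin{cases}
\HV(G_0)&\text{on }(-\infty,c_0],\\
\HV(G_{i-1})\wedge\mu_i&\text{on }[c_{i-1},\hp_i],\quad 1\le i\le n,\\
\HV(G_i)\wedge\mu_i&\text{on }[\hp_i,c_i],\quad 1\le i\le n,\\
\HV(G_n)&\text{on }[c_n,+\infty).
\end{cases}
\end{equation}
\end{prop}

\begin{proof}
Each $\HV(G_i)$ exists by Proposition~\ref{prop:convex}. Put $\hp_0:=-\infty$ and $\hp_{n+1}:=+\infty$. Between $\hp_i$ and $\hp_{i+1}$, condition (W) gives $G_0\ge\dots\ge G_i\le\dots\le G_n$, so $G=G_i$ there. Hence $[c_{i-1},\hp_i]$ and $[\hp_i,c_i]$ are branches of $G$, both of height $G_{i-1}(\hp_i)=G_i(\hp_i)$.

If $\theta$ lies in one of these two branches, Proposition~\ref{prop:hv}(ii) gives $\HU(G)(\theta)\le\mu_i$ almost surely. So Corollary~\ref{cor:key} with $K=G$ shows that $\HV(G)(\theta)$ exists and equals $\Lambda$. The same corollary with $K=G_{i-1}$ on the first branch, or $K=G_i$ on the second, identifies $\Lambda$ as in \eqref{eq:formula}.

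If $\theta\ge c_n$, choose a branch $[c_n,b]$ containing $\theta$, of height at least $G(\theta)+\beta$. Apply Corollary~\ref{cor:key} with $K=G$ and $K=G_n$. By \eqref{eq:trivial} the minimum with $\mu$ has no effect, so $\HV(G)(\theta)$ exists and equals $\HV(G_n)(\theta)$. The case $\theta\le c_0$ is symmetric. Theorem~\ref{thm:linear} now gives homogenization.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Apply Proposition~\ref{prop:formula} with $n=1$. In case (a), $\mu_1=\beta\le\HV(G^\pm)$, and \eqref{eq:formula} becomes \eqref{eq:two}. In case (b), $\mu_1=G(\hp)$, and Proposition~\ref{prop:convex} gives
\[
\HV(G^\pm)(c_\pm)=\beta<\mu_1\le\HV(G^\pm)(\hp).
\]
As $\theta$ moves from $c_\pm$ to $\hp$, the convex function $\HV(G^\pm)$ therefore takes the value $\mu_1$ at exactly one point $\theta_\pm$. It is below $\mu_1$ before that point and above $\mu_1$ after it. So \eqref{eq:formula} again becomes \eqref{eq:two}.
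\end{proof}

\begin{remark}
The existence of $\HV(G_i)$ and the proof of \eqref{eq:formula} use convexity only through the monotonicity of $G_i$ on each side of $c_i$. Proposition~\ref{prop:formula} therefore holds for quasiconvex $G_i$ as well.
\end{remark}

\section{Proof of Theorem~\ref{thm:many}}\label{sec:many}

Proposition~\ref{prop:formula} applies to the whole family and to each pair $G_{i-1},G_i$. Comparing the two instances of \eqref{eq:formula}, we find $\HV(G)=\HV(G_{i-1}\wedge G_i)$ on $[c_{i-1},c_i]$. This equality also holds on $(-\infty,c_0]$ when $i=1$, and on $[c_n,+\infty)$ when $i=n$. For every $i$ we have $G\le G_{i-1}\wedge G_i$, so Proposition~\ref{prop:comp} gives $\HV(G)\le\HV(G_{i-1}\wedge G_i)$ on all of $\R$. This proves the theorem. \qed

\appendix
\section{PDE results}\label{app}

The following statements assume only (A), (V1) and $G\in\Ham$. They are taken from \cite{DK17}, where the first two are derived from \cite{D19}. The sign convention of those papers is obtained by replacing $u$ with $-u$.

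\begin{theorem}[{\cite[Theorem 2.8 and Remark 2.9]{DK17}}]\label{thm:wp}
For each $\omega$ and each uniformly continuous initial datum, \eqref{eq:hj} has exactly one uniformly continuous solution on $[0,+\infty)\times\R$. For the datum $\theta x$ this solution is Lipschitz, with a constant independent of $\omega$ and locally bounded in $\theta$.
\end{theorem}

\begin{prop}[{\cite[Proposition 2.3]{DK17}}]\label{prop:comp}
Fix $\omega$. Let $v$ be a subsolution and $w$ a supersolution of \eqref{eq:hj}, both Lipschitz on $[0,+\infty)\times\R$. If $v\le w$ at $t=0$, then $v\le w$ everywhere.
\end{prop}

\begin{theorem}[{\cite[Theorem 3.1 and Lemma 4.1]{DK17}}]\label{thm:linear}
Suppose that, for each $\theta\in\R$, the ratio $u_\theta(t,0,\omega)/t$ converges almost surely to a constant $\HV(G)(\theta)$ as $t\to+\infty$. Then $\HV(G)$ is continuous and coercive, and \eqref{eq:eps} homogenizes with effective Hamiltonian $\HV(G)$.
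\end{theorem}

\end{document}
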